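\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\m}{\operatorname{maxroot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Improved and Asymptotically Sharp Paving Bounds\\ for Real Stable Polynomials}}
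\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alishahi and Barzegar extended the paving theorem of Leake and Ravichandran from positive semi-definite contractions with diagonal at most $\alpha$ to multi-affine real stable polynomials. We lower their bound for every number of parts $r$ and every $\alpha$ in its range, and we enlarge that range. In particular, two parts give a non-trivial paving when $\alpha<1/3$, where $\alpha<1/4$ was required before. At $\alpha=1/2$ three parts suffice, which is optimal.

We also show that, as $\alpha\to0$, the best possible bound is $\frac1r+\frac{2\sqrt{r-1}}{r}\sqrt\alpha+O_r(\alpha^{5/8})$. This gives the asymptotically sharp bound $(2+o(1))\sqrt\alpha$ in Weaver's form of the Kadison--Singer problem. Finally, we show that every strongly Rayleigh process can be split into $r$ parts, each having at least $1-1/r$ times the entropy of its independent version.
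\end{abstract}

\section{Introduction}

The question of Kadison and Singer \cite{KS59} on unique extensions of pure states was translated by Anderson \cite{And79} into a question about finite matrices. Can the index set of a matrix with small diagonal be divided into a bounded number of parts, so that the corresponding principal submatrices have small norm? Marcus, Spielman and Srivastava \cite{MSS15} showed that it can. Their estimates were sharpened by Bownik, Casazza, Marcus and Speegle \cite{BCMS19} for two parts, and by Leake and Ravichandran \cite{LR20} for any number of parts. Br\"and\'en \cite{Bra18} extended the theorem of \cite{MSS15} to hyperbolic polynomials, and Alishahi and Barzegar \cite{AB20} extended that of \cite{LR20} to real stable polynomials. We work in the setting of \cite{AB20}.

A real polynomial is \textit{real stable} if it does not vanish when all its variables lie in the open upper half-plane. For $A\subseteq[n]$ we write $z^A=\prod_{i\in A}z_i$ and $\partial^A=\prod_{i\in A}\partial_i$, and we put $\ovl g(x)=g(x,\dots,x)$. We call a multi-affine real stable polynomial $g(z)=\sum_{A\subseteq[n]}a_Az^{A^c}$ \textit{$\alpha$-admissible} if $a_\emptyset=1$, $|a_{\{i\}}|\le\alpha$ for all $i$, and the roots of $\ovl g$ lie in $[0,1]$. Let $\lambda_g(S)=\m\big(\ovl{\partial^{S^c}g}\big)$, with $\lambda_g(\emptyset)=0$. The best possible paving bound is
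\[
\mu_r(\alpha)=\sup_g\ \min_{S_1\sqcup\dots\sqcup S_r=[n]}\ \max_{a\in[r]}\ \lambda_g(S_a),
\]
where $g$ ranges over the $\alpha$-admissible polynomials in any number of variables. Throughout, $r\ge2$ is an integer. All our bounds involve the function
\[
J_r(\beta)=\bigg(\sqrt{\frac{1-\beta}{r}}+\sqrt{\frac{(r-1)\beta}{r}}\bigg)^2,\qquad 0\le\beta\le1-\frac1r,
\]
which increases strictly from $1/r$ to $1$. In this notation, the main theorem of \cite{AB20} reads as follows.

\begin{Th}[Theorem 1.4 of \cite{AB20}]\label{Th:AB}
If $0<\alpha\le(r-1)^2/r^2$, then
\[
\mu_r(\alpha)\le\bigg(\sqrt{\frac1r-\frac{\alpha}{r-1}}+\sqrt\alpha\bigg)^2=J_r\Big(\frac{r}{r-1}\,\alpha\Big).
\]
\end{Th}

Our first result gives a strictly smaller bound on a strictly larger range.

\begin{Th}\label{Th:Uniform}
If $0<\alpha\le(r-1)/(r+1)$, then
\[
\mu_r(\alpha)\le J_r\Big(\frac{r+1}{r}\,\alpha\Big).
\]
\end{Th}

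The value $\alpha=1/2$ is of special interest, since it corresponds to Hermitian contractions with zero diagonal. Theorem~\ref{Th:AB} needs four parts to give a bound below $1$ at this value, and two parts are not enough even for projections \cite{CEKP07}. For $r=3$, Theorem~\ref{Th:Uniform} gives exactly $1$. An analysis of the equality cases in its proof settles this remaining case.

\begin{Th}\label{Th:Three}
There is $\alpha>1/2$ such that $\mu_3(\alpha)<1$.
\end{Th}

Our third result determines $\mu_r(\alpha)$ for small $\alpha$, up to an error of lower order than $\sqrt\alpha$.

\begin{Th}\label{Th:Sharp}
There is a constant $C_r$ such that for $0<\alpha<1-1/r$,
\[
J_r(\alpha)\le\mu_r(\alpha)\le J_r(\alpha)+C_r\,\alpha^{5/8}.
\]
In particular, $\mu_r(\alpha)=\frac1r+\frac{2\sqrt{r-1}}{r}\sqrt\alpha+O_r(\alpha^{5/8})$.
\end{Th}

The coefficient of $\sqrt\alpha$ in Theorem~\ref{Th:AB} is $2/\sqrt r$, which is therefore too large by the factor $\sqrt{r/(r-1)}$. We prove these three theorems in Section~\ref{Sec:Paving}.

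Let $A$ be a positive semi-definite contraction with diagonal at most $\alpha$. Then $g=\det(\Diag(z)-A)$ is $\alpha$-admissible, and $\lambda_g(S)$ is the norm of the principal submatrix $A_S$. So the upper bounds above hold for matrices, where they improve \cite{LR20}. Taking $r=2$ and letting $A$ be a Gram matrix, we get signs with discrepancy at most $2\mu_2(\alpha)-1$ in Weaver's problem \cite{Wea04}.

\begin{Cor}\label{Cor:Weaver}
Let $v_1,\dots,v_n\in\C^d$ satisfy $\sum_iv_iv_i^*=I$ and $\|v_i\|^2\le\alpha\le1/3$. There are signs $s_i\in\{\pm1\}$ such that
\[
\Big\|\sum_is_iv_iv_i^*\Big\|_{op}\le\min\Big\{\sqrt{6\alpha-9\alpha^2},\ 2\sqrt\alpha+2C_2\,\alpha^{5/8}\Big\}.
\]
\end{Cor}

This special case has received much attention. The bound of \cite{BCMS19} is $\sqrt{8\alpha-16\alpha^2}$, for $\alpha\le1/4$. According to \cite{Vag26}, Song and Yue \cite{SY26} have announced that the least $c$ for which $c\sqrt\alpha$ is always a valid bound satisfies $2\le c\le2.176$; for the lower bound see also \cite[Appendix C.2]{AS26}. Corollary~\ref{Cor:Weaver} closes this gap in the limit $\alpha\to0$, and it is also below $2.176\sqrt\alpha$ for $\alpha\ge0.141$. Our constant $C_2$ is large, so for intermediate $\alpha$ the bound of Song and Yue remains the better one for two-part pavings of matrices. We do not determine $c$, nor do we decide whether $\mu_r=J_r$.

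Theorems~\ref{Th:Uniform} and~\ref{Th:Three} are proved with the interlacing family of \cite{LR20,AB20}. The new ingredient is that each barrier function is evaluated at its own shifted point, where it controls the spread of the roots in that direction as well as their average position. The upper bound in Theorem~\ref{Th:Sharp} comes from an extremal argument over fractional partitions. It borrows an idea from the recent algorithms of Ezeunala and Jiang \cite{EJ26} and Kathuria \cite{Kat26} for Weaver's problem, which reach the constants $13$ and $35$: every fractional coordinate holds a reserve, whose concavity pays for the second order cost of moving. We make this exchange asymptotically lossless by stopping while the barrier functions are still small, and we complete the rounding with the barrier lemma of \cite{MSS15}.

Alishahi and Barzegar applied Theorem~\ref{Th:AB} to \textit{strongly Rayleigh processes}, that is, random subsets $\X$ of $[n]$ for which $\E z^\X$ is real stable. They showed that $[n]$ can be split into $r(\delta)$ parts on each of which the entropy per site is within $\delta$ of that of independent points \cite[Theorem 1.5]{AB20}. Their proof gives $r(\delta)$ of order $(\delta^{-1}\log\delta^{-1})^4$. In Section~\ref{Sec:SR} we show by a direct argument that any $r>1/\delta$ works. Here $H$ is the entropy in base $2$ and $h$ is the binary entropy function.

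\begin{Th}\label{Th:Entropy}
Let $\X$ be a strongly Rayleigh process on $[n]$ and $p_j=\prb(j\in\X)$. There is a partition $S_1,\dots,S_r$ of $[n]$ such that
\[
\forall a\in[r]\ :\ \Big(1-\frac1r\Big)\sum_{j\in S_a}h(p_j)\le H(\X\cap S_a)\le\sum_{j\in S_a}h(p_j).
\]
\end{Th}

\section{Preliminaries}

Inequalities between vectors are entrywise, $\1$ is the all-ones vector, $e_i$ is a standard basis vector and $\|\cdot\|_F$ is the Frobenius norm. Parts of a partition may be empty. For $0<\beta\le1-1/r$ we have
\begin{equation}\label{Eq:J}
J_r(\beta)=\inf_{1/r<t<1}\Big(t+\beta\,\frac{rt(1-t)}{rt-1}\Big).
\end{equation}
Indeed, with $y=rt-1$ the bracket equals $\frac1r\big(1+(r-2)\beta+(1-\beta)y+(r-1)\beta/y\big)$, which is least at $y=\sqrt{(r-1)\beta/(1-\beta)}$.

\subsection{Stable Polynomials}

Real stability is preserved by products, by identifying or positively rescaling variables, by real specializations (unless the result is zero), and by the operators $1\pm\sum_ic_i\partial_i$ with $c_i\ge0$; see \cite{BB10}. It is convenient for us to work below the roots instead of above them.

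\begin{Def}
For a real stable polynomial $Q$, let $\Be_Q=\{u: Q(u')>0\text{ for all }u'\le u\}$. The \textit{barrier function} of $Q$ in the direction $j$ is $\Phi_Q^j=-\partial_jQ/Q$.
\end{Def}

Part 1 of the next proposition is G\aa rding's theorem \cite{Gar59}, applied to the homogenization of $Q(-z)$; see also \cite[Appendix A]{AB20}. Parts 2 and 4 are proved, for $Q(-z)$, in \cite[Section 5]{MSS15}. Part 3 is immediate from part 2.

\begin{Prop}\label{Prop:Basic}
Let $Q$ be real stable and $u\in\Be_Q$.
\begin{enumerate}
\item $\Be_Q$ is convex and is a connected component of $\{Q\ne0\}$. The function $-\log Q$ is convex on it.
\item On $\Be_Q$, each $\Phi_Q^j$ is non-negative and non-decreasing in every variable.
\item If $c\ge0$ and $c\,\Phi_Q^j(u)<1$, then $u\in\Be_{Q+c\,\partial_jQ}$.
\item If $\delta>0$ and $\Phi_Q^j(u)\le1-1/\delta$, then $\Phi^i_{Q+\partial_jQ}(u-\delta e_j)\le\Phi_Q^i(u)$ for all $i$.
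\end{enumerate}
\end{Prop}

\begin{lemma}\label{Lem:Affine}
Let $Q$ be multi-affine and real stable. Put $\phi_i=\Phi_Q^i$ and $D_{ik}=\partial_k\phi_i$. On $\Be_Q$, each $\phi_i$ is convex, and
\[
\frac1{\phi_i(u)}=\sup\{s:u+se_i\in\Be_Q\},\qquad D_{kk}=\phi_k^2,\qquad0\le D_{ik}\le\phi_i\phi_k,\qquad\partial_k^2\phi_i=2\phi_kD_{ik}.
\]
\end{lemma}

\begin{proof}
We have $Q(u+se_i)=Q(u)(1-s\phi_i(u))$, which gives the first two formulas. As $\Be_Q$ is convex, the first formula shows that $1/\phi_i$ is concave with values in $(0,\infty]$. Hence $\phi_i$ is convex. The matrix $D$ is the Hessian of $-\log Q$, so it is positive semi-definite with non-negative entries by Proposition~\ref{Prop:Basic}. This gives the third formula. Finally, $\partial_k^2\phi_i=\partial_iD_{kk}=2\phi_kD_{ik}$.
\end{proof}

\begin{lemma}\label{Lem:Det}
Let $f(y,z)$ be real stable of degree $d$, with $\0\in\Be_f$ and $f(\0)=1$. There are positive semi-definite $d\times d$ matrices $M,N$ such that $f=\det(I-yM-zN)$.
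\end{lemma}

\begin{proof}
By the Helton--Vinnikov theorem in the form of \cite[Corollary 6.7]{BB10}, $f=\pm\det(C-yA-zB)$ for Hermitian $d\times d$ matrices with $A,B\succeq0$. Since $\deg f=d$, we have $A+B\succ0$. The matrix $C+\rho(A+B)$ is non-singular for all $\rho\ge0$ and positive definite for large $\rho$. Hence $C\succ0$, and we conjugate by $C^{-1/2}$.
\end{proof}

\subsection{Interlacing Families}

Given an $\alpha$-admissible $g$ and $x>0$, define the multi-affine polynomials
\[
P_x(u_1,\dots,u_n)=\sum_{A\subseteq[n]}a_A\,x^{-|A|}u^A,\qquad G_x\big((u_{ja})_{j\in[n],\,a\in[r]}\big)=\prod_{a=1}^rP_x(u_{1a},\dots,u_{na}).
\]
They are real stable, because $P_1(u)=u^{[n]}g(1/u_1,\dots,1/u_n)$. By \cite[Lemma 2.13]{AB20}, $(-1)^{|A|}a_A\ge0$ for all $A$. In particular $\0\in\Be_{P_x}$. The next lemma is a form of the initial barrier estimate of \cite{LR20,AB20}.

\begin{lemma}\label{Lem:Initial}
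If $0\le t<x$, then $t\1\in\Be_{P_x}$ and $\Phi^j_{P_x}(t\1)\le\alpha/(x-t)$ for all $j$.
\end{lemma}

\begin{proof}
By scaling we may take $x=1$. Let $\lambda_i\in[0,1]$ be the roots of $\ovl g$. Then $P_1(t\1)=\prod_i(1-t\lambda_i)>0$ for $0\le t<1$, which gives the first claim. Since $\ovl{\partial_jg}$ interlaces $\ovl g$ and both are monic, $\ovl{\partial_jg}(y)/\ovl g(y)=\sum_ic_i/(y-\lambda_i)$ for a probability vector $c$. Therefore
\[
\Phi^j_{P_1}(t\1)=\sum_i\frac{c_i\lambda_i}{1-t\lambda_i}\le\frac{\Phi^j_{P_1}(\0)}{1-t}=\frac{|a_{\{j\}}|}{1-t}.\qedhere
\]
\end{proof}

Let $p$ be an $n\times r$ matrix whose rows are probability vectors. Put each $j$ in $S_a$ with probability $p_{ja}$, independently, and let $g_p=\E\prod_a\ovl{\partial^{S_a^c}g}$. The product equals $x^nG_x$ evaluated at the indicator matrix of the partition. Since $G_x$ is multi-affine,
\begin{equation}\label{Eq:gp}
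g_p(x)=x^n\prod_{j=1}^n\Big(1+\sum_ap_{ja}\partial_{ja}\Big)G_x\,\Big|_{u=\0}.
\end{equation}

\begin{Prop}\label{Prop:Select}
If $g_p(x)>0$ for all $x\ge x_1$, then some partition satisfies $\max_a\lambda_g(S_a)\le x_1$.
\end{Prop}

\begin{proof}
This is the argument of \cite{MSS15}. The stable polynomial $G_1(-z)$ has non-negative coefficients, so its homogenization is stable \cite[Theorem 4.5]{BBL09}. Thus $x^{nr}G_x(-z)$ is real stable in $(x,z)$. By \eqref{Eq:gp}, the monic polynomial $g_p$ is real rooted for every $p$.

Now $g_p$ is affine in each row of $p$. So the $r$ polynomials obtained by replacing a given row by $e_1,\dots,e_r$ have only real rooted convex combinations. They therefore have a common interlacer, and one of them has largest root at most $\m(g_p)$; see \cite[Section 3]{MSS15}. Treating the rows in turn gives the partition.
\end{proof}

\section{Paving Bounds for Real Stable Polynomials}\label{Sec:Paving}

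We prove Theorem~\ref{Th:Uniform} in Subsection~\ref{Sub:Shift} and refine the argument to obtain Theorem~\ref{Th:Three} in Subsection~\ref{Sub:Three}. Subsections~\ref{Sub:Upper} and~\ref{Sub:Lower} do not depend on the first two, and they prove Theorem~\ref{Th:Sharp}.

\subsection{Shifted Barriers: Proof of Theorem~\ref{Th:Uniform}}\label{Sub:Shift}

Let $L_jQ=(Q+\frac1r\partial_jQ)|_{u_j=0}$. For the uniform matrix $p_{ja}=1/r$, formula \eqref{Eq:gp} becomes
\begin{equation}\label{Eq:Uniform}
g_p(x)=x^n\,L_n\cdots L_1\big(P_x^{\,r}\big).
\end{equation}
Fix $t\in(1/r,1)$ and $\theta\ge1$. Theorem~\ref{Th:Uniform} only needs $\theta=1$. Set
\[
m_*=\frac{\theta}{r-1+\theta},\qquad s=m_*\,\frac{rt(1-t)}{rt-1},\qquad v=\frac ts,\qquad w(m)=\frac{m}{1+vm}.
\]
On $[0,\infty)$, the function $w$ is increasing, concave and less than $1/v$. Substituting the definitions gives
\begin{equation}\label{Eq:b}
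b:=rs-\frac1v=(r-1)\,w(m_*).
\end{equation}

\begin{Def}
Let $\Qcal$ be the class of real stable polynomials $Q$ of degree at most $r$ in each variable with $t\1\in\Be_Q$. A variable $k$ of $Q\in\Qcal$ is \textit{regular} if
\[
t\1+se_k\in\Be_Q\qquad\text{and}\qquad s\,\Phi_Q^k(t\1+se_k)\le\theta.
\]
\end{Def}

\begin{Prop}\label{Prop:Regular}
Let $\theta=1$ and let $Q\in\Qcal$ have at least two variables, all regular. Then $L_jQ\in\Qcal$ and all its variables are regular.
\end{Prop}

The proof rests on two lemmas, for which we need some notation. Let $Q\in\Qcal$, $k\ne j$, and $u\in\Be_Q$ with $u_j=t$. Let $u'$ be $u$ without its $j$-th entry. By Lemma~\ref{Lem:Det},
\begin{equation}\label{Eq:f}
f(y,z):=\frac{Q(u+sye_j+sze_k)}{Q(u)}=\det(I-yM-zN),\qquad M,N\succeq0.
\end{equation}
The rank of $M$ is $\deg f(y,0)\le r$. After padding with zeros and a unitary conjugation, we may assume that the matrices have size $2r$ and that $M=\Diag(m_1,\dots,m_r,0,\dots,0)$. For $a\in[r]$ put $\nu_a=N_{aa}$ and $w_a=w(m_a)$, and let $W=\sum_aw_a$. Write $\nu=\sigma\pi$, where $\pi\in\R^r$ is a probability vector and $0\le\sigma\le\tr N=s\Phi_Q^k(u)$. Finally, let
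\begin{equation}\label{Eq:ell}
\ell(z):=\frac{(L_jQ)(u'+sze_k)}{Q(u)}=f(-v,z)+\frac1{rs}\,\partial_yf(-v,z).
\end{equation}

\begin{lemma}\label{Lem:Step}
With the above notation:
\begin{enumerate}
\item If $W-w_a\le b$ for some $a$, then $W<rs$, $u'\in\Be_{L_jQ}$, and
\[
s\,\Phi^k_{L_jQ}(u')-s\,\Phi_Q^k(u)=\frac{v}{rs-W}\sum_a\nu_aw_a\,(W-w_a-b).
\]
\item If $\sum_a(1-\pi_a)m_a\le(r-1)m_*$, then $u'\in\Be_{L_jQ}$ and $\Phi^k_{L_jQ}(u')\le\Phi_Q^k(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $W<b+1/v=rs$, so $\Phi_Q^j(u-te_j)=W/s<r$. Part 3 of Proposition~\ref{Prop:Basic} gives $u'\in\Be_{L_jQ}$. For $y\le0$,
\[
f(y,z)=\prod_a(1-ym_a)\cdot\big(1-z\,c(y)\big)+O(z^2),\qquad c(y)=\tr N+\sum_a\frac{y\,\nu_am_a}{1-ym_a}.
\]
Inserting this in \eqref{Eq:ell}, we get
\[
s\,\Phi^k_{L_jQ}(u')=-\frac{\ell'(0)}{\ell(0)}=c(-v)+\frac{c'(-v)}{rs-W}=\tr N-v\sum_a\nu_aw_a+\frac{\sum_a\nu_aw_a(1-vw_a)}{rs-W}.
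\]
This is the stated formula, because $1-vrs=-vb$.

2. Let $\bar w=\sum_a\pi_aw_a$. Jensen's inequality with the weights $(1-\pi_a)/(r-1)$, together with \eqref{Eq:b}, gives $W-\bar w=\sum_a(1-\pi_a)w(m_a)\le b$. Some $w_a$ is at least $\bar w$, so part 1 applies. Since $\sum_a\pi_aw_a^2\ge\bar w^2$,
\[
\sum_a\pi_aw_a(W-w_a-b)\le\bar w\,(W-\bar w-b)\le0.\qedhere
\]
\end{proof}

The second lemma is elementary, and its proof is in Appendix~\ref{App:Scalar}.

\begin{lemma}\label{Lem:Scalar}
Let $\pi\in\R^r$ be a probability vector, and let $\gamma\in\R^r$ satisfy $\gamma\ge\0$ and $\sum_a\gamma_a\le1$. Then
\[
\sum_a(1-\pi_a^2)\,\frac{\gamma_a}{1+\gamma_a}\le\frac{r-1}{r}.
\]
If equality holds, then either $\gamma=\pi=\frac1r\1$ or, up to a permutation, $\gamma=(0,\frac1{r-1},\dots,\frac1{r-1})$ and $\pi=e_1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop:Regular}]
We first allow any $\theta\ge1$. Let $j\ne k$ be regular and take $u=t\1+se_k$ in \eqref{Eq:f}. Regularity of $k$ gives $\sigma\le\tr N\le\theta$. The point $t\1+se_j$ corresponds to $(y,z)=(1,-1)$, and $\Be_Q$ is convex. So regularity of $j$ gives
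\begin{equation}\label{Eq:RegJ}
C:=I-M+N\succ0\qquad\text{and}\qquad\tr(MC^{-1})\le\theta.
\end{equation}
Put $\gamma_a=m_a/(1+\nu_a-m_a)$ and $q_a=\gamma_a/(1+\gamma_a)$. Since $(C^{-1})_{aa}\ge1/C_{aa}$, we obtain
\begin{equation}\label{Eq:gamma}
\sum_a\gamma_a\le\theta,\qquad m_a=(1+\sigma\pi_a)\,q_a.
\end{equation}
Now let $\theta=1$. By Lemma~\ref{Lem:Scalar}, $\sum_a(1-\pi_a)m_a\le\sum_a(1-\pi_a^2)q_a\le(r-1)m_*$. Part 2 of Lemma~\ref{Lem:Step} shows that $L_jQ\in\Qcal$ and that $k$ is regular for $L_jQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Uniform}]
Suppose that
\begin{equation}\label{Eq:Start}
x\ \ge\ t+\frac{r+\theta}{\theta}\,s\alpha\ =\ t+\frac{r+\theta}{r-1+\theta}\,\alpha\,\frac{rt(1-t)}{rt-1}.
\end{equation}
By Lemma~\ref{Lem:Initial}, $\phi=\Phi^k_{P_x}(t\1)$ satisfies $s\phi\le\theta/(r+\theta)$. As $P_x$ is affine in $u_k$, the point $t\1+se_k$ lies in $\Be_{P_x}$, and there $s\Phi^k_{P_x^r}=rs\phi/(1-s\phi)\le\theta$. So all variables of $P_x^{\,r}\in\Qcal$ are regular. We add a dummy variable $u_{n+1}$, which is trivially regular.

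Let $\theta=1$. Applying Proposition~\ref{Prop:Regular} $n$ times, we find that the constant $L_n\cdots L_1(P_x^{\,r})$ belongs to $\Qcal$, so it is positive. By \eqref{Eq:Uniform} and Proposition~\ref{Prop:Select}, $\mu_r(\alpha)$ is at most the right side of \eqref{Eq:Start}. It remains to use \eqref{Eq:J} with $\beta=(r+1)\alpha/r$.
\end{proof}

\subsection{Three Parts: Proof of Theorem~\ref{Th:Three}}\label{Sub:Three}

Now let $r=3$. We take $\theta$ slightly larger than $1$, which weakens the requirement \eqref{Eq:Start}. A variable may then lose its regularity, but we will see that this only happens when its ordinary barrier function drops sharply. Call a variable $k$ of $Q\in\Qcal$ \textit{light} if $s\,\Phi_Q^k(t\1)\le3/5$.

\begin{Prop}\label{Prop:Light}
There is $\eta>0$ such that the following holds whenever $1\le\theta\le1+\eta$ and $1-\eta\le t<1$. If $Q\in\Qcal$ has at least two variables, each regular or light, then $L_jQ\in\Qcal$ and each of its variables is regular or light.
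\end{Prop}

\begin{proof}
Let $k\ne j$. Note that $m_*\ge1/3$ and $m_*/(1-m_*)=\theta/2$. First take $u=t\1$ in \eqref{Eq:f}. If $j$ is light, then $\sum_am_a\le3/5$. If $j$ is regular, then all $m_a<1$ and $\sum_am_a/(1-m_a)\le\theta$. In both cases, using convexity in the second, any two of the $m_a$ add up to at most $2m_*$. So part 2 of Lemma~\ref{Lem:Step} applies. Hence $L_jQ\in\Qcal$, and light variables stay light.

From now on let $k$ be regular and $u=t\1+se_k$. If $j$ is light, then
\[
\sum_a\frac{m_a}{1+\nu_a}\le\tr\big(M(I+N)^{-1}\big)\le\frac35.
\]
Since $(1-\pi_a)(1+\nu_a)\le\theta$, we get $\sum_a(1-\pi_a)m_a\le3\theta/5\le2m_*$ for $\theta\le10/9$. So $k$ stays regular.

It remains to treat the case where $j$ and $k$ are both regular. If no $\eta$ works, there is a sequence of examples with $\theta\to1$ and $t\to1$ in which $k$ is neither regular nor light for $L_jQ$. Along it, $m_*\to1/3$, $v\to\infty$ and $v(1-t)\to2$. By $\tr N\le\theta$, \eqref{Eq:RegJ} and \eqref{Eq:gamma}, we may assume that $M,N,\sigma,\pi,\gamma$ converge. The hypothesis of part 2 of Lemma~\ref{Lem:Step} fails in each example, so in the limit
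\[
\frac23\le\sum_a(1-\pi_a)(1+\sigma\pi_a)q_a\le\sum_a(1-\pi_a^2)q_a.
\]
Thus the limit is one of the equality cases of Lemma~\ref{Lem:Scalar}.

\textit{Case 1: $\gamma,\pi\to\frac13\1$.} In the limit, $\sigma=\tr N=1$ and $m_a=\nu_a=1/3$, so $N$ vanishes outside its leading $3\times3$ block. Also $C\succeq\frac23I$, so \eqref{Eq:RegJ} passes to the limit. The leading block $C_0$ of $C$ then satisfies $\tr C_0=3$ and $\tr C_0^{-1}\le3$. This forces $C_0=I$, that is, $N=M$. Hence $f\to(1-(y+z)/3)^3$. Writing $f=\sum_{i=0}^3f_i(z)y^i$ in \eqref{Eq:ell}, we get, coefficientwise,
\[
\frac{\ell(z)}{v^2}=\frac{v(1-t)}{t}f_3(z)+\Big(1-\frac2{3t}\Big)f_2(z)+O\Big(\frac1v\Big)\ \longrightarrow\ \frac{1-z}{27}.
\]
Therefore $s\,\Phi^k_{L_jQ}(t\1)=-\ell'(-1)/\ell(-1)\to1/2$. So $k$ is eventually light, a contradiction.

\textit{Case 2: $\gamma\to(0,\frac12,\frac12)$ and $\pi\to e_1$.} Here $m_1\to0$ and $m_2,m_3\to1/3$. For $a=2,3$, the identity $w(m)=\frac1v-\frac1{v(1+vm)}$ gives
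\begin{equation}\label{Eq:Case2}
v^2(W-w_a-b)\le\frac2{m_*}-\frac1{m_1+1/v}\ \longrightarrow\ -\infty.
\end{equation}
In particular, part 1 of Lemma~\ref{Lem:Step} eventually applies. From $\gamma_2+\gamma_3\le\theta$ and concavity we get $q_2+q_3\le2m_*$, and then $w(q_2)+w(q_3)\le b$. Moreover, for $a=2,3$,
\[
w_a-w(q_a)=\frac{\nu_aq_a}{(1+vm_a)(1+vq_a)}\le\frac{\nu_aw_a}{vm_a}.
\]
Since $\nu_1w_1\le\theta/v$, we eventually have
\[
\nu_1w_1(W-w_1-b)\le\frac{4}{v^2}\,(\nu_2w_2+\nu_3w_3).
\]
By \eqref{Eq:Case2}, the sum in part 1 of Lemma~\ref{Lem:Step} is then eventually non-positive. So $k$ stays regular, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Three}]
Take $\theta=1+\eta$ and repeat the proof of Theorem~\ref{Th:Uniform}, with Proposition~\ref{Prop:Light} in place of Proposition~\ref{Prop:Regular}. For $1-\eta\le t<1$ we get
\[
\mu_3(\alpha)\le t+(1-t)\cdot\frac{3+\theta}{2+\theta}\cdot\frac{3t\alpha}{3t-1}.
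\]
As $t\to1$ and $\alpha\to1/2$, the coefficient of $1-t$ tends to $\frac{9+3\theta}{8+4\theta}<1$. So it is less than $1$ for some such $t$ and some $\alpha>1/2$.
\end{proof}

\subsection{Fractional Partitions: The Upper Bound in Theorem~\ref{Th:Sharp}}\label{Sub:Upper}

Fix $0<\eps\le1$ and put
\[
\tau(t)=(1+\eps)\,t(1-t)+\eps,\qquad\kappa=10^{-4}\eps^3.
\]
A row of a matrix $u\in[0,1]^{n\times r}$ is \textit{settled} if one of its entries is $1$ or its sum is at least $1+\kappa$.

\begin{Prop}\label{Prop:Settle}
Let $G=G_x$. Suppose that some $u\in[0,1]^{n\times r}\cap\Be_G$ satisfies
\[
\forall j\in[n]\ :\ \sum_a\big(u_{ja}-\tau(u_{ja})\,\Phi_G^{ja}(u)\big)>1.
\]
Then $[0,1]^{n\times r}\cap\Be_G$ contains a matrix all of whose rows are settled.
\end{Prop}

We need a lemma which transfers an inequality between quadratic forms to a nearby subspace.

\begin{lemma}\label{Lem:Subspace}
Let $V,V_0$ be subspaces of a Euclidean space with $\dim V\ge\dim V_0$. Let $\Pi,\Pi_0$ be their orthogonal projections and $d=\|(I-\Pi_0)\Pi\|_F$. Let $T\succeq0$, and let $K$ be a real matrix with $y^\top Ky\le y^\top Ty$ for all $y\in V$. Then for $0<\rho<1$,
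\[
\tr\big(\Pi_0(K-T)\big)\le2\rho\,\tr T+\frac{2d}{\rho}\,\|K\|_F.
\]
\end{lemma}

\begin{proof}
Let $V'\subseteq V$ be spanned by the right singular vectors of $(I-\Pi_0)|_V$ with singular value at most $\rho$, and let $\Pi'$ be its projection. Then $\dim V'\ge\dim V_0-d^2/\rho^2$, so
\[
\|\Pi'-\Pi_0\|_F^2=\dim V_0-\dim V'+2\|(I-\Pi_0)\Pi'\|_F^2\le4d^2/\rho^2.
\]
Also $\|\Pi'y\|\le\|\Pi_0y\|+\rho\|(I-\Pi_0)y\|$ for all $y$, which implies $\Pi'\preceq\Pi_0+2\rho I$. Therefore
\[
\tr(\Pi_0K)-\frac{2d}\rho\|K\|_F\le\tr(\Pi'K)\le\tr(\Pi'T)\le\tr(\Pi_0T)+2\rho\tr T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Settle}]
The letters $i,k$ will denote positions in $[n]\times[r]$. We use the notation $\phi_i$ and $D_{ik}$ of Lemma~\ref{Lem:Affine} for $G$. Since $G$ is a product over the columns, $\phi_i$ depends only on the variables in the column of $i$.

For $\Acal\subseteq[n]\times[r]$, let $\Acal_j$ be the part of $\Acal$ in row $j$, and call this row \textit{active} if $\Acal_j\ne\emptyset$. A \textit{state} is a pair $(u,\Acal)$ with $u\in[0,1]^{n\times r}\cap\Be_G$, such that every inactive row is settled and every active row satisfies
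\[
F_j(u):=\sum_{i\in\Acal_j}\big(u_i-\tau(u_i)\phi_i(u)\big)-1>0.
\]
By hypothesis a state exists. Take one with $|\Acal|$ minimal, and suppose that $\Acal\ne\emptyset$. We will reach a contradiction.

\textit{Step 1: an extremal state.} Keeping $\Acal$ and the entries outside $\Acal$ fixed, maximize $G(u)\prod_{j\text{ active}}F_j(u)$ over all states. Each factor is bounded above, so each is bounded away from zero along a maximizing sequence. Since $G$ vanishes on the boundary of $\Be_G$, the maximum is attained. From now on $u$ is a maximizer.

No active row is settled, as otherwise we could delete it from $\Acal$. For $i\in\Acal_j$ we have $u_i>0$, as otherwise we could delete $i$ without decreasing $F_j$. We also have $\phi_i>0$. Otherwise, by Lemma~\ref{Lem:Affine}, we could raise $u_i$ to $1$ without leaving $\Be_G$ or changing any $\phi_k$, and then delete the row.

Write $\tau_i=\tau(u_i)$, $\tau_i'=\tau'(u_i)$ and $b_i=1-\tau_i'\phi_i$. Using $F_j>0$, $\tau_i\ge\eps$ and $|\tau_i'|\le2$, we find that $|\Acal_j|\ge2$ for every active row, and that for $i\in\Acal$,
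\begin{equation}\label{Eq:Small}
0<u_i<1,\qquad\tau_i\phi_i<\kappa,\qquad0<\phi_i<\kappa/\eps,\qquad0.99\le b_i\le1.01.
\end{equation}

\textit{Step 2: optimality conditions.} All vectors and matrices are now indexed by $\Acal$. For $i\in\Acal_j$ put $\psi_i=1/F_j(u)$. By \eqref{Eq:Small}, $u$ is an interior maximum of $\log G+\sum_j\log F_j$. The gradient vanishes, so
\begin{equation}\label{Eq:First}
\forall k\in\Acal\ :\ \phi_k+\sum_i\psi_i\tau_iD_{ik}=\psi_kb_k.
\end{equation}
Let $\xi$ be a direction in which every $F_j$ has derivative zero. The second derivative along $\xi$ is non-positive, that is,
\begin{equation}\label{Eq:Second}
-\xi^\top D\xi+\sum_i\psi_i\Big(2(1+\eps)\phi_i\xi_i^2-2\tau_i'\,\xi_i(D\xi)_i-\tau_i\,\xi^\top(\nabla^2\phi_i)\,\xi\Big)\le0.
\end{equation}
Let $\Psi=\Diag(\psi)$ and $y=\Psi^{1/2}\xi$. Define $B=\Psi^{1/2}D\Psi^{-1/2}$ and
\[
K=(1+\eps)\Diag(\phi)-\Diag(\tau')B,\qquad T=\frac12\,\Psi^{-1/2}\Big(D+\sum_i\psi_i\tau_i\nabla^2\phi_i\Big)\Psi^{-1/2}.
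\]
Then $T\succeq0$ by convexity. Since $\psi$ is constant on each row, \eqref{Eq:Second} says that $y^\top Ky\le y^\top Ty$ on
\[
V=\Big\{y:\ \sum_{i\in\Acal_j}b_iy_i=\sum_{i\in\Acal_j}\tau_i(By)_i\ \text{ for all active }j\Big\}.
\]
We compare $V$ with $V_0=\{y:\sum_{i\in\Acal_j}b_iy_i=0\text{ for all active }j\}$. Clearly $\dim V\ge\dim V_0$.

\textit{Step 3: estimates.} Let $\Sigma=\sum_{k\in\Acal}\phi_k>0$. By Lemma~\ref{Lem:Affine} and \eqref{Eq:First},
\[
K_{kk}=(\eps+b_k)\phi_k,\qquad T_{kk}=\frac{\phi_k}{\psi_k}\Big(\frac{\phi_k}2+\sum_i\psi_i\tau_iD_{ik}\Big)\le b_k\phi_k.
\]
In particular $\tr T\le2\Sigma$. The $(i,k)$ entry of $K-T$ vanishes unless the positions $i$ and $k$ lie in the same column. That of $\Pi_0$ vanishes unless they lie in the same row. So only diagonal entries contribute to $\tr(\Pi_0(K-T))$. For $k\in\Acal_j$ we have $(\Pi_0)_{kk}=1-b_k^2/\sum_{i\in\Acal_j}b_i^2\ge1/3$. Hence
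\begin{equation}\label{Eq:Gain}
\tr\big(\Pi_0(K-T)\big)\ge\eps\Sigma/3.
\end{equation}

Next, $\tau_iD_{ik}\le\tau_i\phi_i\phi_k\le\kappa\phi_k$. Together with \eqref{Eq:First}, this gives
\begin{equation}\label{Eq:Frob}
\sum_{i,k}\tau_i^2B_{ik}^2=\sum_k\frac1{\psi_k}\sum_i\psi_i\tau_i^2D_{ik}^2\le\kappa\sum_k\frac{\phi_k}{\psi_k}\sum_i\psi_i\tau_iD_{ik}\le2\kappa\Sigma.
\end{equation}
Since $|\tau_i'|\le2\tau_i/\eps$ and $\phi_i<\kappa/\eps$, it follows that
\[
\|K\|_F\le2\sqrt{\kappa\Sigma/\eps}+\frac2\eps\sqrt{2\kappa\Sigma}\le\frac5\eps\sqrt{\kappa\Sigma}.
\]
The vectors $\sum_{i\in\Acal_j}b_ie_i$ form an orthogonal basis of $V_0^\perp$, and each has length at least $1$. By the definition of $V$, the $j$-th of them has the same projection on $V$ as $\sum_{i\in\Acal_j}\tau_iB^\top e_i$. The terms of this sum are supported in different columns, so they are orthogonal. Thus \eqref{Eq:Frob} gives $d^2=\|\Pi(I-\Pi_0)\|_F^2\le2\kappa\Sigma$.

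Now Lemma~\ref{Lem:Subspace} with $\rho=\eps/24$ yields
\[
\tr\big(\Pi_0(K-T)\big)\le\Big(4\rho+\frac{15\kappa}{\eps\rho}\Big)\Sigma=\Big(\frac16+0.036\Big)\eps\Sigma,
\]
which contradicts \eqref{Eq:Gain}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Th:Sharp}]
Let $t\in(1/r,1)$ be the minimizer in \eqref{Eq:J} for $\beta=\alpha$. Then $r\alpha/(rt-1)\le\sqrt{2r\alpha}$. Since $\tau(t)\le t(1-t)+5\eps/4$,
\[
x_0:=J_r(\alpha)+2\eps\sqrt{r\alpha}\ >\ t+\frac{r\alpha\,\tau(t)}{rt-1}.
\]
By Lemma~\ref{Lem:Initial}, the matrix with all entries $t$ satisfies the hypothesis of Proposition~\ref{Prop:Settle} for $G_{x_0}$. We obtain a non-negative $u\in\Be_{G_{x_0}}$ with all rows settled. After decreasing some entries, we may assume that each row of $u$ is a standard basis vector or has sum $1+\kappa$. Let $\delta_j$ be the sum of row $j$, and put $p_{ja}=u_{ja}/\delta_j$.

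Let $x\ge x_0+2\alpha/\kappa$. The convex set $\Be_{G_1}$ contains $u/x_0$. By Lemmas~\ref{Lem:Affine} and~\ref{Lem:Initial}, it also contains $ce_i$ for $0\le c<1/\alpha$. So it contains $(u+(x-x_0)ce_i)/x$. Hence $u\in\Be_{G_x}$ and
\[
\Phi^i_{G_x}(u)\le\frac{\alpha}{x-x_0}\le\frac\kappa2\le1-\frac1{1+\kappa}\qquad\text{for all }i.
\]
Consider the real stable polynomial $Q(y_1,\dots,y_n)=G_x\big((y_jp_{ja})_{j,a}\big)$. We have $\delta\in\Be_Q$ and $\Phi_Q^j(\delta)\le1-1/(1+\kappa)$ for all $j$.

Apply the operators $1+\partial_j$ to $Q$ one at a time, and move the current point by $-\delta_je_j$ at the $j$-th step. The point stays below the roots, and no barrier function increases. For $\delta_j=1+\kappa$, this follows from parts 3 and 4 of Proposition~\ref{Prop:Basic}. For $\delta_j=1$, the polynomial is affine in $y_j$, so $1+\partial_j$ acts as the translation by $e_j$.

We end at the origin, so $g_p(x)>0$ by \eqref{Eq:gp}. Proposition~\ref{Prop:Select} now gives
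\[
\mu_r(\alpha)\le J_r(\alpha)+2\eps\sqrt{r\alpha}+2\cdot10^4\,\alpha/\eps^3.
\]
The choice $\eps=\alpha^{1/8}$ proves the bound with $C_r=2\sqrt r+2\cdot10^4$.
\end{proof}

\subsection{Symmetric Polynomials: The Lower Bound in Theorem~\ref{Th:Sharp}}\label{Sub:Lower}

The example below leads to Jacobi polynomials, and it is of the kind used by Br\"and\'en in \cite[Section 7]{Bra14}. The asymptotics of their roots are classical. We include a short derivation of what we need.

\begin{proof}[Proof of the lower bound in Theorem~\ref{Th:Sharp}]
Let $n=rm$ and $d=\lfloor\alpha n\rfloor$. Let $g$ be the symmetric multi-affine polynomial with $\ovl g=x^{n-d}(x-1)^d$. It is real stable by the Grace--Walsh--Szeg\H o theorem, and $a_{\{i\}}=-d/n$. So $g$ is $\alpha$-admissible. By symmetry, $\ovl{\partial^{S^c}g}$ is a multiple of the derivative $\ovl g^{\,(n-|S|)}$. Every partition has a part of size at least $m$, so by Rolle's theorem all roots of $f=\ovl g^{\,(n-m)}$ are at most $\mu_r(\alpha)$.

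Differentiating the identity $x(x-1)\ovl g\,'=(nx-n+d)\,\ovl g$ exactly $k=n-m+1$ times gives
\[
x(x-1)f''+\big(k(2x-1)-nx+n-d\big)f'-km\,f=0.
\]
Fix $x$ with $\mu_r(\alpha)<x<1$ and let $m\to\infty$. The numbers $c_n=f'(x)/(nf(x))$ are bounded, and $f''(x)/(n^2f(x))=c_n^2+O(1/n)$. Hence, with $\rho=1/r$, any limit point $c\in\R$ satisfies
\[
x(x-1)c^2+\big((1-2\rho)x+\rho-\alpha\big)c-\rho(1-\rho)=0.
\]
The discriminant of this equation is $(x-J^-)(x-J_r(\alpha))$, where
\[
J^-=\Big(\sqrt{\rho(1-\alpha)}-\sqrt{(1-\rho)\alpha}\Big)^2<J_r(\alpha).
\]
If $\mu_r(\alpha)<J_r(\alpha)$, we can choose $x$ so that the discriminant is negative, which is impossible.
\end{proof}

\section{Paving Bounds for Strongly Rayleigh Processes}\label{Sec:SR}

Let $X_j$ be the indicator of the event $\{j\in\X\}$. We use two known properties of strongly Rayleigh processes. They are negatively associated \cite{BBL09}, and they satisfy $\sum_{k\in[n]}\mathrm{cov}(X_j,X_k)\ge0$ for every $j$ \cite[Lemma 3.2]{GLP17}. The coupling in the next proof is a weak form of the stochastic covering property of \cite{PP14}.

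\begin{lemma}\label{Lem:Cond}
Let $T_1,\dots,T_r$ be disjoint subsets of $[n]\setminus\{j\}$. Then $H(X_j\mid\X\cap T_a)\ge(1-1/r)\,h(p_j)$ for some $a\in[r]$.
\end{lemma}

\begin{proof}
We may assume that $0<p_j<1$. For $i=0,1$, let $Y_i$ have the law of $\X\setminus\{j\}$ given $X_j=i$. By negative association and Strassen's theorem, we can couple these sets so that $Y_1\subseteq Y_0$. Then
\[
\E|Y_0\setminus Y_1|=-\sum_{k\ne j}\frac{\mathrm{cov}(X_j,X_k)}{\mathrm{var}(X_j)}\le1.
\]
So $\prb(Y_0\cap T_a\ne Y_1\cap T_a)\le1/r$ for some $a$. Let $Z\sim\mathrm{Bernoulli}(p_j)$ be independent of $(Y_0,Y_1)$. The pair $(Z,Y_Z)$ has the law of $(X_j,\X\setminus\{j\})$, so
\[
H(X_j\mid\X\cap T_a)\ge H(Z\mid Y_Z\cap T_a,\,Y_0,\,Y_1)=\prb(Y_0\cap T_a=Y_1\cap T_a)\,h(p_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Entropy}]
We use the local improvement argument that Lov\'asz \cite{Lov66} applied to graphs. Choose a partition that maximizes $\sum_aH(\X\cap S_a)$. Let $j\in S_a$, and put $T_c=S_c\setminus\{j\}$ for $c\in[r]$. Moving $j$ to $S_c$ changes the sum by $H(X_j\mid\X\cap T_c)-H(X_j\mid\X\cap T_a)$, which cannot be positive. Lemma~\ref{Lem:Cond} therefore gives
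\[
H\big(X_j\mid\X\cap(S_a\setminus\{j\})\big)\ge(1-1/r)\,h(p_j).
\]
The lower bound follows from the chain rule, because conditioning on fewer variables can only increase entropy. The upper bound is subadditivity.
\end{proof}

\begin{thebibliography}{BCMS19}\small
\bibitem[AB20]{AB20} K.~Alishahi and M.~Barzegar. Paving property for real stable polynomials and strongly Rayleigh processes. arXiv:2006.13923.
\bibitem[And79]{And79} J.~Anderson. Extensions, restrictions, and representations of states on $C^*$-algebras. \textit{Trans. Amer. Math. Soc.} 249 (1979).
\bibitem[AS26]{AS26} E.~Akbas and S.~Sra. Boolean small-ball inequalities for discrepancy theory. arXiv:2609.20785.
\bibitem[BB10]{BB10} J.~Borcea and P.~Br\"and\'en. Multivariate P\'olya--Schur classification problems in the Weyl algebra. \textit{Proc. London Math. Soc.} 101 (2010).
\bibitem[BBL09]{BBL09} J.~Borcea, P.~Br\"and\'en and T.~Liggett. Negative dependence and the geometry of polynomials. \textit{J. Amer. Math. Soc.} 22 (2009).
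\bibitem[BCMS19]{BCMS19} M.~Bownik, P.~Casazza, A.~Marcus and D.~Speegle. Improved bounds in Weaver and Feichtinger conjectures. \textit{J. Reine Angew. Math.} 749 (2019).
\bibitem[Br\"a14]{Bra14} P.~Br\"and\'en. Hyperbolic polynomials and the Marcus--Spielman--Srivastava theorem. arXiv:1412.0245.
\bibitem[Br\"a18]{Bra18} P.~Br\"and\'en. Hyperbolic polynomials and the Kadison--Singer problem. arXiv:1809.03255.
\bibitem[CEKP07]{CEKP07} P.~Casazza, D.~Edidin, D.~Kalra and V.~Paulsen. Projections and the Kadison--Singer problem. \textit{Oper. Matrices} 1 (2007).
\bibitem[EJ26]{EJ26} E.~Ezeunala and H.~Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.
\bibitem[G\aa r59]{Gar59} L.~G\aa rding. An inequality for hyperbolic polynomials. \textit{J. Math. Mech.} 8 (1959).
\bibitem[GLP17]{GLP17} S.~Ghosh, T.~Liggett and R.~Pemantle. Multivariate CLT follows from strong Rayleigh property. \textit{Proc. ANALCO} (2017).
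\bibitem[Kat26]{Kat26} T.~Kathuria. A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture. arXiv:2609.18913.
\bibitem[KS59]{KS59} R.~Kadison and I.~Singer. Extensions of pure states. \textit{Amer. J. Math.} 81 (1959).
\bibitem[Lov66]{Lov66} L.~Lov\'asz. On decomposition of graphs. \textit{Studia Sci. Math. Hungar.} 1 (1966).
\bibitem[LR20]{LR20} J.~Leake and M.~Ravichandran. Mixed determinants and the Kadison--Singer problem. \textit{Math. Ann.} 377 (2020).
\bibitem[MSS15]{MSS15} A.~Marcus, D.~Spielman and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \textit{Ann. of Math.} 182 (2015).
\bibitem[PP14]{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \textit{Combin. Probab. Comput.} 23 (2014).
\bibitem[SY26]{SY26} Song and Yue. Two standard deviations are necessary for the Kadison--Singer problem. Preprint, 2026, as cited in \cite{Vag26}.
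\bibitem[Vag26]{Vag26} D.~Vagnozzi. Hardness of algorithmic Kadison--Singer problem from approximate hypergraph colouring. arXiv:2611.27740.
\bibitem[Wea04]{Wea04} N.~Weaver. The Kadison--Singer problem in discrepancy theory. \textit{Discrete Math.} 278 (2004).
\end{thebibliography}

\appendix

\section{Appendix: Proof of Lemma~\ref{Lem:Scalar}}\label{App:Scalar}

If the left side is positive, it increases strictly when $\gamma$ is scaled up. So we may assume that $\sum_a\gamma_a=1$, and equality requires this. Put $q_a=\gamma_a/(1+\gamma_a)$ and $\eta(\gamma)=\big(r+\sum_a1/\gamma_a\big)^{-1}$, extended continuously by $0$ to the boundary of the simplex. By the Cauchy--Schwarz inequality, $\sum_a\pi_a^2q_a\ge\eta(\gamma)$. It is therefore enough to show that $F(\gamma)=\sum_aq_a-\eta(\gamma)$ is at most $(r-1)/r$ on the simplex.

Suppose that one coordinate vanishes, say $\gamma_1=0$. Jensen's inequality gives $F\le(r-1)/r$, with equality only if the other coordinates equal $1/(r-1)$. Equality in the lemma then requires $\sum_a\pi_a^2q_a=0$, that is, $\pi=e_1$.

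Now suppose that $F$ attains its maximum at an interior point $\gamma$, and let $\eta=\eta(\gamma)$. Then $\partial_aF=\chi(\gamma_a)$ does not depend on $a$, where $\chi(y)=(1+y)^{-2}-\eta^2y^{-2}$. With $y_*=\eta/(1-\eta)$, we have $\chi'>0$ on $(0,y_*)$ and $\chi'<0$ on $(y_*,\infty)$. If two coordinates $\gamma_a,\gamma_c$ were less than $y_*$, they would be equal. The second derivative of $F$ along $e_a-e_c$ would then be $2\chi'(\gamma_a)>0$, which is impossible at a maximum. So at least $r-1$ coordinates lie in $[y_*,\infty)$, and these are equal.

Thus, up to a permutation, $\gamma=\big(y,\frac{1-y}{r-1},\dots,\frac{1-y}{r-1}\big)$ with $0<y<1$. At such a point,
\begin{align*}
\frac{r-1}r-F(\gamma)&=\frac{y(1-y)}{1+r(r-1)y-ry^2}-\frac{y\big(2r-1-(r^2-r+1)y\big)}{r(1+y)(r-y)}\\
&=\frac{(r-1)\,y\,(1-ry)^2\,(r-1-y)}{r(1+y)(r-y)\big(1+r(r-1)y-ry^2\big)}\ \ge\ 0.
\end{align*}
Equality holds only for $y=1/r$. In that case, equality in the Cauchy--Schwarz inequality forces $\pi=\frac1r\1$. \qed

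\end{document}
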